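\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Example}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tA}{\widetilde A}
\newcommand{\ta}{\tilde a}
\newcommand{\p}{\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Residues, lattice points and the Hodge conjecture]{Residues, lattice points and the Hodge conjecture for sparse complete intersections}
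\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric varieties, residues, Hodge conjecture, Noether--Lefschetz theorem, Fine interior}
\subjclass[2020]{Primary 14M25, 14C30; Secondary 52B20, 33C70}

\begin{abstract}
The pure cohomology of a hypersurface in a torus is spanned by residues of monomials from the interiors of the dilates of its Newton polytope. We use these residues to determine all Hodge classes on a very general hypersurface with arbitrary support. If the support generates the lattice and its polytope $P$ has dimension $2p+1$, then the pure middle cohomology has no non-zero Hodge class when $pP$ has an interior lattice point, and consists of Hodge classes otherwise. We prove that these classes are algebraic whenever the Fine interior of $pP$ is empty. The Hodge conjecture for very general sparse complete intersections follows, apart from a combinatorially defined exceptional class of supports. In particular it holds for arbitrary polytopes with edges of length at least four, for ample polytopes with edges of length at least two on any projective toric variety, and for four-dimensional hypersurfaces with generating support outside a finite list of polytopes.
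\end{abstract}

\maketitle

\section{Introduction}

The toric residue of Cox \cite{Cox} is closely tied to the Hodge theory of toric hypersurfaces. By work of Batyrev \cite{Ba1} and Batyrev and Cox \cite{BC}, the cohomology of such a hypersurface is described by a Jacobian ring, and the residue is the duality on that ring. Khetan and Soprounov \cite{KS} studied the residue for arbitrary Newton polytopes. They showed that whether it vanishes identically is decided by the polytopes alone. Here we ask the corresponding geometric question in the same generality: which Hodge classes does a very general sparse complete intersection carry, and are they algebraic?

In projective space the answer is the classical Noether--Lefschetz theorem. Bruzzo and Grassi \cite{BG} proved a toric version for ample hypersurfaces, and Bruzzo and Montoya \cite{BM} extended it to complete intersections. They assume that the toric variety is simplicial, that certain multiplication maps in its Cox ring are surjective, and that an adjoint class is nef. They conclude that all Hodge classes come from the ambient variety. At the other extreme, Shioda's description of the Hodge classes of Fermat varieties \cite{Sh} covers supports that are affinely independent, and Rodriguez Villegas \cite{RV} related Hodge numbers to lattice points for circuits.

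We allow arbitrary supports and arbitrary singularities of the toric variety, and we treat cases in which extra Hodge classes do exist. Recall that the \emph{Fine interior} of a lattice polytope is the set of its points at lattice distance at least one from every rational supporting hyperplane. It contains all interior lattice points. In the simplest setting our result is the following.

\begin{Th}\label{T:main1}
Let $p\geq1$, let $A$ be a finite set that affinely generates $\Z^{2p+1}$, and put $P=\conv A$. Let $Z\subset(\C^*)^{2p+1}$ be defined by a very general Laurent polynomial with support $A$, and let $V=W_{2p}H^{2p}(Z,\Q)$.
\begin{enumerate}
\item If $pP$ has an interior lattice point, then $V$ contains no non-zero Hodge class.
\item If $pP$ has no interior lattice point, then every class in $V$ is a Hodge class.
\item If $pP$ has empty Fine interior, then every class in $V$ is algebraic.
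\end{enumerate}
\end{Th}

Theorem~\ref{T:NL} removes the assumption that $A$ generates the lattice. Supports in the gap between (2) and (3) will be called \emph{exceptional}; the general form of this notion is Definition~\ref{D:exceptional}.

Now let $A_1,\dots,A_k\subset\Z^n$ be non-empty finite sets with convex hulls $P_i$. Let $X$ be a smooth projective toric variety whose fan refines the normal fan of $\sum P_i$. For general $f_i$ with supports $A_i$, the closure $\bar Z\subset X$ of $\{f_1=\dots=f_k=0\}$ is smooth \cite{Kh}.

\begin{Th}\label{T:main2}
If no face subsystem of $(A_1,\dots,A_k)$ is exceptional, then for very general $f_i$ the Hodge conjecture holds for $\bar Z$ in every codimension. The conjecture holds for very general $f_i$ in each of the following cases.
\begin{enumerate}
\item $A_i=P_i\cap\Z^n$, and all edges of the $P_i$ have lattice length at least $4$.
\item $A_i=P_i\cap\Z^n$, the $P_i$ have the same normal fan, and all their edges have lattice length at least $2$.
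\item $k=1$, $A_1=P_1\cap\Z^n$, and $P_1$ is given by a totally unimodular system of integral inequalities.
\item $k=1$, $n=5$, $A_1$ affinely generates $\Z^5$, and $P_1$ is not lattice equivalent to a member of a certain finite list.
\end{enumerate}
\end{Th}

Case (1) concerns arbitrary semi-ample degrees, as in \cite{KS}. Case (2) concerns any projective toric variety with ample bundles of degree at least two on all invariant curves. Case (3) includes order polytopes and flow polytopes, whose edges may all have length one. We also prove the conjecture, in its form for open varieties, for very general hypersurfaces in $\C^n$ whose support is closed under division of monomials.

The proof has two independent parts. The first is a non-vanishing theorem for residues. The hypergeometric relations show that if one interior monomial has zero residue, then so do all interior monomials in its coset. The second part constructs cycles. An empty Fine interior gives weights for which the equation is homogeneous and most variables occur with degree at most two. Eliminating those variables leaves threefolds and uniruled fourfolds, where the Hodge conjecture is known.

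Section~\ref{S:prelim} fixes notation and recalls the facts we use. Section~\ref{S:residues} determines the Hodge classes and Section~\ref{S:cycles} constructs the cycles. Section~\ref{S:ci} passes to complete intersections. Cases (1)--(3) of Theorem~\ref{T:main2} are proved in Section~\ref{S:edges} and case (4) in Section~\ref{S:dim4}. Section~\ref{S:conclusion} describes what is left open.

\section{Preliminaries}\label{S:prelim}

All varieties are complex, and may be reducible. A property holds for \emph{very general} coefficients if it holds outside a countable union of proper subvarieties.

\subsection{The Hodge conjecture for open varieties}
Following Jannsen \cite[\S7]{Ja}, for any variety $U$ we put
$$\Hdg_j(U)=\Hom_{\rm MHS}\big(\Q(j),H_{2j}^{BM}(U,\Q)\big).$$
We say that $U$ \emph{satisfies HC} if, for every $j$, this space is spanned by classes of $j$-dimensional subvarieties. For smooth $U$, Poincar\'e duality identifies these spaces with the spaces of rational classes of type $(i,i)$ in $W_{2i}H^{2i}(U)$. For smooth projective $U$ we recover the usual Hodge conjecture.

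\begin{Lemma}\label{L:HC}
\begin{enumerate}
\item Let $Y\subset U$ be closed. If $U$ satisfies HC, so does $U\setminus Y$. If $Y$ and $U\setminus Y$ satisfy HC, so does $U$.
\item HC holds if $\dim U\leq4$ and all four-dimensional components of $U$ are uniruled.
\item Let $U'\to U$ be a Zariski locally trivial affine space bundle, a projective bundle, or the projection $U\times\C^*\to U$. Then $U'$ satisfies HC if and only if $U$ does.
\item If $U'\to U$ is finite, \'etale and surjective and $U'$ satisfies HC, so does $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The weights of $H_i^{BM}$ are at least $-i$, and the part of weight $-i$ is polarizable. Hence
$$\Hdg_j(Y)\to\Hdg_j(U)\to\Hdg_j(U\setminus Y)\to0$$
is exact. Comparing with the same sequence of Chow groups gives (1). By (1) and resolution of singularities, (2) reduces to smooth projective varieties. There it follows from the Lefschetz theorems and the theorem of Conte and Murre \cite{CM}. Part (3) follows from homotopy invariance, the projective bundle formula and the K\"unneth formula. For (4), pull a class back and push it forward.
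\end{proof}

\subsection{Supports}
Let $M$ be a lattice of rank $n$ and $A\subset M$ a finite set such that $P=\conv A$ has dimension $n$. Put $\tM=\Z\oplus M$ and let $\deg$ be its first coordinate. Write $\ta=(1,a)$, and let $C$ be the cone spanned by $\tA=\{\ta:a\in A\}$. By an \emph{interior point} we mean an element of $\tM$ in the interior of $C$. Those of degree $l$ are the interior lattice points of $lP$. The group
$$G=\tM/\Z\tA$$
is finite, and it is trivial exactly when $A$ affinely generates $M$. The image of $u\in\tM$ in $G$ is its \emph{class}.

Call $\nu\in\Hom(\tM,\Z)$ \emph{positive} if it is non-zero and non-negative on $C$. Define
\begin{equation}\label{e:mu}
\mu=\max\Big\{\sum q_j\ :\ \deg=\sum q_j\nu_j,\ q_j\geq0,\ \nu_j\text{ positive}\Big\}.
\end{equation}
It suffices to take the $\nu_j$ in the Hilbert basis of the dual cone, so this is a rational linear program. The maximum is attained with rational $q_j$ and linearly independent $\nu_j$. By duality, $\mu$ is the least degree of a real point $z$ with $\nu(z)\geq1$ for all positive $\nu$. Thus for an integer $p\geq1$ the Fine interior of $pP$ is empty exactly when $\mu>p$. This invariant is the minimal multiplier of \cite{Ba2} and the Fine $\Q$-codegree of \cite{GH}.

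For $\gamma\in G$ let $\tM_\gamma\subset\tM$ be the preimage of the cyclic group $\langle\gamma\rangle$. Let $\mu_\gamma$ be the number \eqref{e:mu} computed for $\tM_\gamma$.

\begin{Def}\label{D:exceptional}
Let $n=2p+1\geq3$. A class $\gamma\in G$ is \emph{hollow} if no generator of $\langle\gamma\rangle$ is the class of an interior point of degree $p$. The set $A$ is \emph{exceptional} if $\mu_\gamma\leq p$ for some hollow $\gamma$. Sets of other dimensions are not exceptional.
\end{Def}

Adding $\ta$ to an interior point preserves its class and raises its degree by one. So ``degree $p$'' may be replaced by ``degree at most $p$'' in this definition.

\subsection{Residue forms}
Assume $n\geq2$ and let $T=\Hom(M,\C^*)$. Let $B\subset\C^A$ be the Zariski open set of non-degenerate polynomials $f=\sum c_at^a$ with Newton polytope $P$, and let $Z=\{f=0\}\subset T$. The spaces
$$V=W_{n-1}H^{n-1}(Z,\Q)$$
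form a polarizable variation of Hodge structure over $B$. For $u=(l,w)\in\tM$ with $l\geq1$ put
$$\omega_u=\Res\Big((-1)^{l-1}(l-1)!\,\frac{t^w}{f^l}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\Big)\in H^{n-1}(Z,\C).$$

\begin{Th}[\cite{DK}, {\cite[\S\S7--9]{Ba1}}]\label{T:DKB}
The restriction $H^i(T)\to H^i(Z)$ is bijective for $i<n-1$. For every $l$, the Hodge subspace $F^{n-l}V_\C$ is spanned by the $\omega_u$ with $u$ an interior point of degree at most $l$.
\end{Th}

Since $Z$ is affine and $H^i(T)$ is pure of weight $2i$, all Hodge classes of $Z$ outside $H^0$ lie in $V$. In particular $Z$ satisfies HC when $n$ is even.

The group $\Hom(G,\C^*)$ acts freely on $Z$ by translations, and it acts on $\omega_u$ through the class of $u$. This gives a decomposition of local systems $V_\C=\bigoplus_{\gamma\in G}V_\gamma$, where $V_\gamma$ is spanned by the $\omega_u$ with $u$ interior of class $\gamma$.

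Write $\p_a$ for the Gauss--Manin derivative in the direction $c_a$, and $\theta_a=c_a\p_a$. Differentiating, and rescaling $f$ and the variables, we get
\begin{equation}\label{e:GKZ}
\p_a\omega_u=\omega_{u+\ta},\qquad \sum_{a\in A}\nu(\ta)\,\theta_a\omega_u=-\nu(u)\,\omega_u
\end{equation}
for every linear function $\nu$ on $\tM$. These are the hypergeometric equations of \cite{GKZ}, in the form used by Borisov and Horja \cite{BH}.

\section{Residues and interior lattice points}\label{S:residues}

In this section we prove the following non-vanishing theorem and use it to find the Hodge classes.

\begin{Th}\label{T:nonzero}
Suppose that $V_\gamma\neq0$. Then the local system $V_\gamma$ is irreducible, and no section $\omega_u$ with $u$ interior of class $\gamma$ vanishes identically on $B$.
\end{Th}

The irreducibility is related to the description of the Gauss--Manin system by Radon transforms of intersection cohomology modules \cite{RS}. We give a direct proof of both statements from \eqref{e:GKZ}.

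\begin{Lemma}\label{L:one}
Let $\bar\omega_u$ be the images of the $\omega_u$ in a quotient local system of $V_\gamma$, where $u$ runs over the interior points of class $\gamma$. If one $\bar\omega_u$ is identically zero, then all are.
\end{Lemma}

\begin{proof}
Let $I$ be the set of $u$ with $\bar\omega_u=0$. It is non-empty and stable under adding $\tA$. Suppose that it does not contain all interior points of class $\gamma$. Choose such a point $v$ and a set $A'\subset A$ of largest possible size such that $v+\N\tA'$ is disjoint from $I$.

We claim that $\sum_{a\in A'}\ta$ is not in the interior of $C$. If it were, some positive integer multiple of it would equal $\sum_{a\in A}m_a\ta$ with integers $m_a\geq1$. Take $u\in I$. Since $v-u\in\Z\tA$, for large $N$ we would have
$$v+N\sum m_a\ta\in u+\N\tA\subset I,$$
contrary to the choice of $A'$. Hence some positive $\nu$ vanishes on $\tA'$.

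By maximality, for each $a\notin A'$ there are $w_a\in\N\tA'$ and $k_a\in\N$ with $v+w_a+k_a\ta\in I$. Replace $v$ by $v+\sum w_a$. Then $\bar\omega_v\neq0$, but $\p_a^{k_a}\bar\omega_v=0$ for all $a\notin A'$. In a local flat frame, $\bar\omega_v$ is therefore a polynomial in the $c_a$ with $a\notin A'$. On such polynomials the operator $\sum_{a\notin A'}\nu(\ta)\theta_a$ has only non-negative eigenvalues. But by \eqref{e:GKZ} it acts on $\bar\omega_v$ by $-\nu(v)$, which is negative because $v$ is interior.
\end{proof}

We also need a formal version of \eqref{e:GKZ}. Let $\cF$ be the free $\C[c]$-module on symbols $[u]$, where $u$ runs over \emph{all} elements of $\tM$ of class $\gamma$. For $r\in\C[c]$ put
$$\p_a(r[u])=\frac{\p r}{\p c_a}[u]+r[u+\ta],\qquad
R_\nu(r[u])=r\Big(\nu(u)[u]+\sum_a\nu(\ta)c_a[u+\ta]\Big),$$
and let $\cN=\cF/\sum_\nu R_\nu\cF$. The operator $\p_a$ is the sum of an invertible shift and a locally nilpotent operator that commutes with the shift. So it is bijective on $\cF$. It commutes with every $R_\nu$, and hence is bijective on $\cN$.

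\begin{Lemma}\label{L:formal}
If $\sum r_u[u]=0$ in $\cN$ and all $u$ in the sum are interior, then $\sum r_u\omega_u=0$.
\end{Lemma}

\begin{proof}
Work locally on $B$. Let $\delta$ be a continuous family of $(n-1)$-cycles in $Z$ that bounds a family of chains $\Gamma$ in $T$. For $\deg u\geq1$ put $\Phi_u=\int_\delta\omega_u$. For $u=(-l,w)$ with $l\geq0$ put
$$\Phi_u=\varepsilon\int_\Gamma\frac{t^wf^l}{l!}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$
For a suitable fixed sign $\varepsilon$ we have $\p_a\Phi_u=\Phi_{u+\ta}$ for all $u$. In degree $0$ this is the Gelfand--Leray formula. In negative degree there is no boundary term, because $f$ vanishes on $\delta$. The second relation in \eqref{e:GKZ} holds for all $\Phi_u$ by rescaling. Thus $[u]\mapsto\Phi_u$ is well defined on $\cN$.

It follows that $\sum r_u\omega_u$ has zero integral over every cycle that bounds in $T$. So it lies in the image of $H^{n-1}(T)$. This image is pure of weight $2n-2>n-1$, and therefore meets $V_\C$ in zero.
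\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonzero}]
The non-vanishing follows from Lemma~\ref{L:one}. Let $V'\subset V_\gamma$ be a non-zero local subsystem, and let $\bar\omega_u$ denote images in $V_\gamma/V'$. The Gauss--Manin connection is regular, so $V'$ defines an algebraic subbundle \cite{De}. After clearing denominators, it has a non-zero section $\sum r_u\omega_u$ with $r_u\in\C[c]$ and $u$ interior of class $\gamma$. By Lemma~\ref{L:formal} the element $\sigma=\sum r_u[u]$ is non-zero in $\cN$.

For $N\geq m$, the operator $\p_a^Nc_a^m$ is a polynomial in $\theta_a$ times $\p_a^{N-m}$. Hence for large $N$
$$\Big(\prod_a\p_a\Big)^N\sigma=\sum_v\varphi_v(\theta)[v],\qquad \sum_v\varphi_v(\theta)\,\bar\omega_v=0,$$
with polynomials $\varphi_v$ and distinct interior points $v$. Let
$$L_v=\Big\{\theta\in\C^A:\sum\theta_a\ta=-v\Big\}.$$
If $\varphi_v$ vanishes on $L_v$ then $\varphi_v(\theta)[v]=0$ in $\cN$. The $\p_a$ are injective on $\cN$, so some $\varphi_v$ does not vanish on $L_v$. Each operator $\sum\nu(\ta)\theta_a$ acts on $\varphi_v(\theta)\bar\omega_v$ by $-\nu(v)$. These systems of eigenvalues are distinct, so each term $\varphi_v(\theta)\bar\omega_v$ is zero.

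Among the pairs $(v,\varphi)$ with $\varphi|_{L_v}\neq0$ and $\varphi(\theta)\bar\omega_v=0$, take one for which $\varphi|_{L_v}$ has least degree. Suppose that this restriction is not constant. Then there is $b\in\Z^A$ with $\sum b_a\ta=0$ such that $\varphi(\theta+b)-\varphi(\theta)$ is non-zero on $L_v$. Write $b=b^+-b^-$ with $b^\pm\in\N^A$, and put $v'=v+\sum b_a^+\ta$. Applying $\p^{b^+}-\p^{b^-}$ gives
$$\big(\varphi(\theta+b^+)-\varphi(\theta+b^-)\big)\,\bar\omega_{v'}=0.$$
On $L_{v'}$ the polynomial in parentheses is non-zero and has smaller degree, a contradiction. So $\varphi|_{L_v}$ is a non-zero constant and $\bar\omega_v=0$. By Lemma~\ref{L:one} all $\bar\omega_u$ vanish, which means $V'=V_\gamma$.
\end{proof}

\begin{Rem}
By \cite[\S9]{Ba1}, the graded space of $V_\C$ is the image of the interior monomials in the Jacobian ring of $f$. On this image the toric residue of $f,t_1\p f/\p t_1,\dots,t_n\p f/\p t_n$ defines a perfect pairing. So if $V_\gamma\neq0$ and $u$ is an interior point of least degree in the class $\gamma$, then for general $f$ there is an interior point $v$ such that the monomial with exponent $u+v$ has non-zero toric residue. This may be compared with the non-vanishing theorem in \cite[\S3]{KS}.
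\end{Rem}

\begin{Th}\label{T:NL}
Let $n=2p+1\geq3$. For very general $f$, the complex span of the Hodge classes in $V$ is the sum of the $V_\gamma$ over the hollow classes $\gamma$.
\end{Th}

\begin{proof}
The spaces $V_{\gamma'}$, for the generators $\gamma'$ of $\langle\gamma\rangle$, are Galois conjugate. Their sum is the complexification of a rational Hodge substructure $V_{[\gamma]}$. If $\gamma$ is hollow, then $F^{p+1}V_{[\gamma]}=0$ by Theorem~\ref{T:DKB}. So $V_{[\gamma]}$ has type $(p,p)$.

Conversely, let $S$ be the complex span of the Hodge classes. For very general $f$ it is stable under monodromy \cite{CDK}. It is also stable under $\Hom(G,\C^*)$, and it is defined over $\Q$. By irreducibility it is a sum of complexified spaces $V_{[\gamma]}$. If $V_{[\gamma]}\neq0$ and $\gamma$ is not hollow, Theorem~\ref{T:nonzero} gives a non-zero $\omega_u\in F^{p+1}V_{[\gamma]}$. So this summand does not occur in $S$.
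\end{proof}

For $G=0$ this gives parts (1) and (2) of Theorem~\ref{T:main1}.

\section{Weights and algebraic cycles}\label{S:cycles}

We now construct cycles by eliminating the variables that occur linearly or quadratically. The procedure is modelled on the splitting lemma of singularity theory. We do not assume that any singularity is isolated.

\subsection{Linear and quadratic variables}

\begin{Lemma}\label{L:linear}
Let $g_1,\dots,g_k,h$ be regular functions on an open subset $U$ of an affine space. If $W=\{g_1=\dots=g_k=h=0\}$ satisfies HC, then so does the hypersurface $\{\sum y_ig_i+h=0\}\subset\C^k\times U$.
\end{Lemma}

\begin{proof}
The hypersurface contains $\C^k\times W$ as a closed subset. The complement is an affine space bundle over the open set where some $g_i$ is non-zero. Apply Lemma~\ref{L:HC}.
\end{proof}

\begin{Lemma}\label{L:quadric}
Let $\dim S\leq3$. Let $W\subset S\times\C^m$ be defined by any number of equations of degree at most one in the coordinates of $\C^m$, together with one equation of degree at most two. Then $W$ satisfies HC.
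\end{Lemma}

\begin{proof}
By Lemma~\ref{L:HC}(1) and Noetherian induction, we may replace $S$ by a small irreducible open subset. The geometric generic fibre is an open subset of a projective space or of a possibly singular projective quadric. Over an algebraically closed field these have cell decompositions. So after shrinking $S$ and passing to a finite \'etale cover $S'$, the variety $W$ becomes open in $S'\times Y$, where $Y$ has a cell decomposition. The claim follows from Lemma~\ref{L:HC}.
\end{proof}

\subsection{The construction}

\begin{Th}\label{T:cycles}
Let $n=2p+1\geq 3$ and $\mu>p$. Then $Z$ satisfies HC for general $f$.
\end{Th}

\begin{proof}
Write $\deg=\sum q_j\nu_j$ as in \eqref{e:mu}, with rational $q_j>0$ of sum $\mu$ and independent positive $\nu_j$. Add further integral functions $\nu_j$, with $q_j=0$, to get $n+1$ independent ones. Put
$$F(x)=\sum_{a\in A}c_a\prod_jx_j^{\nu_j(\ta)}.$$
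The hypersurface $\{F=0\}\subset(\C^*)^{n+1}$ is a finite \'etale cover of $\C^*\times Z$, so it suffices to prove HC for it. Give $x_j$ the weight $q_j$. Then $F$ is homogeneous of weight $1$, and every variable of positive weight has only non-negative exponents.

Call $x_j$ \emph{heavy} if $q_j>\frac12$, \emph{medium} if $\frac13<q_j\leq\frac12$, and \emph{light} if $q_j\leq\frac13$. Then
$$F=\sum_{i\text{ heavy}}x_ig_i+h,$$
where $g_i\neq0$ and $h$ involve no heavy variable. In the medium variables, each $g_i$ has degree at most one and $h$ has degree at most two.

Let $T'$ be the torus of the medium and light variables. The $g_i$ have independent general coefficients, so their differentials are independent along their common zero set in $T'$. This set is then a disjoint union of smooth irreducible components. By Lemma~\ref{L:linear} it suffices to prove HC for
$$W=E\cap\{h=0\},$$
where $E$ is any one of these components.

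\smallskip
\emph{The basic inequality.} Let $J$ be a set of variables that is a transcendence basis of $\C(E)$. Let $D_J$ be the Jacobian determinant of the $g_i$ with respect to the non-heavy variables outside $J$. It does not vanish identically on $E$. It is homogeneous of weight
$$e_J=\sum_{i\text{ heavy}}(1-q_i)-\sum_{j\notin J,\ j\text{ not heavy}}q_j,$$
and $e_J\geq0$ because variables of positive weight have non-negative exponents. The two sums have the same number of terms. Hence
\begin{equation}\label{e:budget}
e_J+\sum_{j\in J}\Big(\frac12-q_j\Big)=\frac{n+1}2-\mu<1.
\end{equation}
All terms on the left are non-negative, and each light variable contributes at least $\frac16$.

Let $S$ be the closure of the image of $E$ in the torus of the light variables, and let $s=\dim S$. Choose $J$ to contain $s$ light variables. Then $s\leq5$ by \eqref{e:budget}.

\smallskip
\emph{Case 1: $s\leq3$.} The variety $W$ is open in the zero set of the $g_i$ and $h$ in $S\times\C^m$, where $\C^m$ has the medium variables as coordinates. Lemma~\ref{L:quadric} applies.

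\smallskip
\emph{Case 2: $s=4$.} By \eqref{e:budget} at most one variable in $J$ has weight zero. So $J$ contains a light variable $x_0$ of positive weight. The weights define an action of $\C^*$ that preserves $E$ and $W$. Put $W_1=W\cap\{x_0=1\}$. The map $\C^*\times W_1\to W$ is finite, \'etale and surjective, so it suffices to treat $W_1$. This variety lies over $S\cap\{x_0=1\}$, which has dimension three, and we finish as in Case 1.

\smallskip
\emph{Case 3: $s=5$.} We first show that the closure of $E$ is an affine space. Every variable that is non-constant on $E$ has weight greater than $\frac16$. Otherwise we could include it in a transcendence basis together with four other light variables, and the left side of \eqref{e:budget} would be at least $\frac13+\frac46=1$. The variables of positive weight are non-constant on $E$ because of the $\C^*$-action. Thus all positive weights exceed $\frac16$, and the variables of weight zero are constant on $E$. Also $e_J<\frac16$ by \eqref{e:budget}. So $D_J$ involves only variables of weight zero, and it is a non-zero constant on $E$.

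Allow the non-heavy variables of positive weight to vanish, and let $\bar E$ be the resulting closure of $E$. Since $D_J$ has no zero on $\bar E$, the zero scheme of the $g_i$ is \'etale over $\C^J$ along $\bar E$. Hence so is its component $\bar E$. The coordinate ring of $\bar E$ is generated by elements of positive weight, and the variables in $J$ span the cotangent space at its vertex. By the graded Nakayama lemma they generate the ring. So $\bar E=\C^J$.

We now regard $h$ as a polynomial of weight $1$ in the variables of $J$. Suppose that a monomial of $h$ is divisible by $x_ix_jx_l$, where $x_l$ is light and $x_i,x_j$ are medium with $q_i\leq q_j$ (possibly $i=j$). Then $\frac12-q_i\geq\frac12q_l$. So $x_i$ and $x_l$ together contribute at least $\frac12-\frac12q_l\geq\frac13$ to \eqref{e:budget}. With the other four light variables this is impossible. Therefore the part of $h$ that is quadratic in the medium variables has constant coefficients, and it involves only variables of weight $\frac12$.

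After a linear change of these variables and completing squares, we may write
$$h=\sum_iz_iz_i'+\sum_jz_j''\ell_j+\epsilon z^2+h_0.$$
Here $\ell_j$ and $h_0$ depend only on the five light variables, $h_0$ has weight $1$, and $\epsilon\in\{0,1\}$. The variable $z$ is absent if $\epsilon=0$.

By \eqref{e:budget}, at least two of the five light variables, say $x_1$ and $x_2$, have weight greater than $\frac14$. So $h_0$ has degree at most three in $x_1,x_2$. As in Case 2 we may set one of the other three light variables equal to $1$. Apply Lemma~\ref{L:linear} to the variables $z_i$ and $z_j''$. We are left with a closed subset of $\C^4$, or a closed subset of the hypersurface $z^2+h_0=0$ in $\C^5$. That hypersurface is a family of surfaces of degree at most three in the coordinates $z,x_1,x_2$, so its components are uniruled. Lemma~\ref{L:HC}(2) completes the proof.
\end{proof}

This finishes the proof of Theorem~\ref{T:main1}.

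\begin{Example}
Let $P$ be the convex hull of $0,3e_1,3e_2,3e_3,2e_4,\dots,2e_{2p+1}$. Its facets give the weights $\frac16,\frac13,\frac13,\frac13,\frac12,\dots,\frac12$, of sum $p+\frac16$. There are no heavy variables and four light ones, so we are in Case 2. For $p=1$ and $A=P\cap\Z^3$, the space $V$ is the primitive cohomology of a cubic surface, spanned by differences of lines.
\end{Example}

\begin{Th}\label{T:hypersurface}
If $A$ is not exceptional, then $Z$ satisfies HC for very general $f$.
\end{Th}

\begin{proof}
We may assume $n=2p+1\geq3$. By Theorem~\ref{T:NL} we must show that $V_{[\gamma]}$ consists of algebraic classes when $\gamma$ is hollow. Let $K\subset\Hom(G,\C^*)$ be the annihilator of $\gamma$. The classes in $V_{[\gamma]}$ are $K$-invariant, so they are pulled back from Hodge classes on $Z/K$. But $Z/K$ is the hypersurface of the same polynomial for the lattice $\tM_\gamma$, and $\mu_\gamma>p$. Theorem~\ref{T:cycles} applies.
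\end{proof}

\section{Complete intersections}\label{S:ci}

\subsection{The Cayley trick}
Let $Z=\{f_1=\dots=f_k=0\}\subset T$ with general coefficients. For a non-empty set $I\subset\{1,\dots,k\}$ put
$$H_I=\Big\{\sum_{i\in I}y_if_i=0\Big\}\subset\big((\C^*)^I/\C^*\big)\times T.$$
The next lemma is an open version of a reduction used in \cite{BM,Mo}.

\begin{Lemma}\label{L:cayley}
If all the $H_I$ satisfy HC, then so does $Z$. If $Z$ satisfies HC, then so does $H_{\{1,\dots,k\}}$.
\end{Lemma}

\begin{proof}
We may assume $k\geq2$. The smooth hypersurface $\cH=\{\sum y_if_i=0\}\subset\PP^{k-1}\times T$ is stratified by the $H_I$. It is also the union of $\PP^{k-1}\times Z$ and a projective bundle over $T\setminus Z$. This gives the second statement.

For the first, note that $\cH$ satisfies HC. Let $\iota\colon\PP^{k-1}\times Z\to\cH$ be the inclusion and $\pi\colon\PP^{k-1}\times Z\to Z$ the projection. On each fibre of $\pi$ the normal bundle of $\iota$ is $\Omega^1_{\PP^{k-1}}(1)$, whose top Chern number is $(-1)^{k-1}$. So
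$$\alpha=(-1)^{k-1}\pi_*\iota^*\iota_*\pi^*\alpha$$
for every class $\alpha$ on $Z$. If $\alpha$ is a Hodge class, then $\iota_*\pi^*\alpha$ is a Hodge class on $\cH$. It is therefore algebraic, and so is $\alpha$.
\end{proof}

\subsection{Main theorem}
For a linear function $v$, possibly zero, let $A_i^v$ be the subset of $A_i$ where $v$ is minimal. A \emph{face subsystem} is a family $(A_i^v)_{i\in I}$ with $I\neq\emptyset$. We translate each of its sets to contain $0$, and work in the lattice $M'$ of integer points in their linear span. The \emph{Cayley set} of the subsystem is
$$\{(e_i,a):i\in I,\ a\in A_i^v\}\subset\Z^I\oplus M'.$$
It plays the role of $\tA\subset\tM$, with $\deg$ equal to the sum of the coordinates in $\Z^I$. We call the subsystem \emph{exceptional} if its general complete intersection in $\Hom(M',\C^*)$ is non-empty of dimension at least four, and its Cayley set is exceptional.

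\begin{proof}[Proof of the first statement of Theorem~\ref{T:main2}]
The torus orbits of $X$ stratify $\bar Z$, and each stratum is cut out in its orbit by a system with supports $A_1^v,\dots,A_k^v$ \cite{Kh}. By Lemmas~\ref{L:HC} and~\ref{L:cayley}, it suffices to prove HC for the very general hypersurface supported on the Cayley set of each face subsystem. If the complete intersection of the subsystem is empty or has dimension at most three, this follows from the second part of Lemma~\ref{L:cayley}. Otherwise it follows from Theorem~\ref{T:hypersurface}.
\end{proof}

\section{Families without exceptional faces}\label{S:edges}

\subsection{Long edges}
The hypotheses in cases (1) and (2) of Theorem~\ref{T:main2} pass to face subsystems. So it is enough to show that a family satisfying them is not itself exceptional.

Let $A_i=P_i\cap M$ for $1\leq i\leq k$, where $\sum P_i$ has dimension $n=\operatorname{rank}M$ and $0$ is a vertex of each $P_i$. We may assume that the complete intersection is non-empty, of even dimension $n-k=2p\geq4$. The Cayley set has dimension $2m+1$, where
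$$m=p+k-1,\qquad 2m=n+k-2.$$
Here $G=M/\Lambda$, where $\Lambda$ is generated by the $A_i$. The interior points are the pairs $(a,w)$ with integers $a_i\geq1$ and $w\in M$ interior to $\sum a_iP_i$. The degree of $(a,w)$ is $\sum a_i$. If $e_1,\dots,e_n$ are independent primitive edge vectors of the $P_i$ at $0$, then every class in $G$ has a representative
\begin{equation}\label{e:box}
w=\sum\lambda_je_j,\qquad 0<\lambda_j\leq1.
\end{equation}

\begin{Prop}\label{P:four}
If all edges of the $P_i$ have length at least $4$, then no class is hollow.
\end{Prop}

\begin{proof}
Since the general system has a solution, any $r$ of the $P_i$ have a sum of dimension at least $r$. By Rado's theorem we can choose independent edge vectors at $0$, one from each $P_i$. Extend them to a basis $e_1,\dots,e_n$ of edge vectors, with $n_i\geq1$ of them taken from $P_i$.

Put $a_i=\lfloor n_i/4\rfloor+1$. Then $4a_i>n_i$, so every point \eqref{e:box} is interior to $\sum a_iP_i$. Finally $\lfloor n_i/4\rfloor\leq(n_i-1)/3$, which gives $\sum a_i\leq k+2p/3<m+1$.
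\end{proof}

\begin{Prop}\label{P:two}
Suppose that the $P_i$ have the same normal fan and that all edges have length at least $2$. Then no non-zero class is hollow. If the zero class is hollow, then $\mu_0>m$.
\end{Prop}

\begin{proof}
Place corresponding vertices of the $P_i$ at $0$. Let $R$ be the convex hull of $0$ and the primitive edge vectors there, so that $2R\subset P_i$. Fix integers $a_i\geq1$ with sum $m$, and put
$$Q=\sum a_iP_i\supset(n+k-2)R.$$

Let $\gamma\neq0$ have the representative \eqref{e:box}, and let $r$ be the number of $j$ with $\lambda_j<1$. Suppose $r\leq2$. Then one of the lattice points
$$\sum_{\lambda_j<1}\lambda_je_j,\qquad\sum_{\lambda_j<1}(1-\lambda_j)e_j$$
lies in $R\subset P_1$, which forces $\gamma=0$. So $r\geq3$. The coefficients of the representatives \eqref{e:box} of $\gamma$ and $-\gamma$ have total sum $2n-r$. Hence one of the two has coefficient sum less than $n-1$ and is interior to $Q$. Thus $\gamma$ is not hollow.

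Now suppose that the zero class is hollow, and replace $M$ by $\Lambda$. Then $Q$ has no interior lattice point. Considering the point $\sum e_j$, we see that $k\leq2$.

We claim that the $P_i$ have a smooth vertex. The polytope $(n-1)R$ has no interior lattice point. By the theorem of Batyrev and Nill \cite{BN}, $R$ is therefore a Cayley polytope of $n$ possibly degenerate segments on a line, or an iterated lattice pyramid over twice the unit triangle. Each of these polytopes has a smooth vertex. Each of their non-smooth vertices is the apex of a pyramid of lattice height one.

Suppose that $0$ is not smooth, and let $R'$ be the base of this pyramid. It is not a unimodular simplex, so $(n-1)R'$ has a lattice point $w$ in its relative interior. Since $w$ is interior to $nR$, we must have $k=1$. Since $w$ is not interior to $Q$, the hyperplane of $(n-1)R'$ supports $Q$. Hence $Q=(n-1)R$ and $P_1=2R$, which has a smooth vertex. This proves the claim.

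Move a smooth vertex to $0$, and let $x_1,\dots,x_n$ be the coordinates dual to its edge vectors. The point $(1,\dots,1)$ is not interior to $Q$. So some facet of $Q$ not containing $0$ has an integral outer normal $\ell=\sum\ell_jx_j$ with
$$\sum_j\ell_j\geq\sum_ia_ib_i,\qquad\text{where } b_i=\max_{P_i}\ell>0.$$
Let $b=\min b_i$. Since $2e_j\in P_i$, we have $\ell_j\leq b/2$ for all $j$. Hence
$$\frac{nb}2\geq\sum\ell_j\geq\sum a_ib_i\geq mb=\frac{(n+k-2)b}2.$$
It follows that all $\ell_j\geq0$, and that $b_1=b_2$ if $k=2$. So $\nu_0=b\deg-\ell$ is positive on the Cayley cone, and so are the $x_j$. From $b\deg=\nu_0+\sum\ell_jx_j$ we get $\mu_0\geq(1+\sum\ell_j)/b>m$.
\end{proof}

These two propositions prove cases (1) and (2) of Theorem~\ref{T:main2}.

\subsection{Short edges}

\begin{proof}[Proof of case (3) of Theorem~\ref{T:main2}]
Let $\Theta$ be a face of $P_1$ of dimension $2p+1$. We use two standard properties of totally unimodular systems with integral right-hand sides \cite[Chapter 19]{Sch}: they define integral polyhedra, and these have the integer decomposition property. By the second property, the lattice points of $\Theta$ generate its affine lattice, so $G=0$.

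Suppose that $\mu\leq p$ for $\Theta$. In the system defining $pP_1$, turn the inequalities that are tight on $p\Theta$ into equations, and strengthen all the others by one. A point in the Fine interior of $p\Theta$ solves the new system. By the first property there is an integral solution. It is an interior lattice point of $p\Theta$, so $\Theta$ is not exceptional.
\end{proof}

\begin{Prop}
Let $A\subset\N^n$ be finite, and suppose that $a\in A$ and $0\leq a'\leq a$ imply $a'\in A$. Then the very general hypersurface in $\C^n$ with support $A$ satisfies HC.
\end{Prop}

\begin{proof}
Stratify $\C^n$ by coordinate tori, and on each of them discard the variables that do not occur. We are reduced to a hypersurface in a torus whose support has the same property and contains $0,e_1,\dots,e_n$. In particular $G=0$. Let $n=2p+1\geq3$, and suppose that $pP$ has no interior lattice point.

Each facet of $P$ not in a coordinate hyperplane has an integral inequality $\sum\ell_jx_j\leq b$ with $\ell_j\geq0$ and $b>0$. As $(1,\dots,1)$ is not interior to $pP$, one of them satisfies $\sum\ell_j\geq pb$. As in the proof of Proposition~\ref{P:two}, this gives $\mu\geq(1+\sum\ell_j)/b>p$. So $A$ is not exceptional, and Theorem~\ref{T:hypersurface} applies.
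\end{proof}

\section{Dimension four}\label{S:dim4}

Fourfolds are the first open case of the Hodge conjecture. For them we need no assumption on the shape of the polytope. The following theorem contains case (4) of Theorem~\ref{T:main2}.

\begin{Th}
There is a finite list of five-dimensional lattice polytopes with the following property. Let $A$ affinely generate $\Z^5$, and suppose that $P=\conv A$ is not equivalent to a polytope in the list. Then the Hodge conjecture holds for every smooth projective model of the very general hypersurface $Z$ with support $A$.
\end{Th}

\begin{proof}
By parts (1) and (2) of Lemma~\ref{L:HC}, it suffices to prove HC for $Z$. If $2P$ has an interior lattice point, this follows from Theorem~\ref{T:main1}(1).

Suppose that it has none. Nill and Ziegler \cite{NZ} proved that, with finitely many exceptions in each dimension $d$, a lattice $d$-polytope without interior lattice points has a lattice projection onto a $(d-1)$-polytope without interior lattice points. Our list consists of those $P$ for which $2P$ is an exception. For any other $P$ there is a surjection $\pi\colon\Z^5\to\Z^4$ such that $2P'$ has no interior lattice point, where $P'=\pi(P)$.

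A splitting of $\pi$ gives a map $Z\to\C^*$ whose general fibre is a non-degenerate hypersurface with Newton polytope $P'$. Let $Y$ be its smooth closure in a smooth projective toric fourfold $X'$, and let $L$ be the line bundle of $P'$. Write the Ehrhart polynomial of $P'$ as $\sum h_i\binom{t+4-i}4$. Then $h_0=1$ and all $h_i\geq0$. By Ehrhart reciprocity, $h_3=h_4=0$. Comparing the two leading coefficients with the Riemann--Roch formula gives
$$L^4=\sum h_i,\qquad K_{X'}\cdot L^3=\sum(2i-5)h_i.$$
Therefore
$$K_Y\cdot L^2=(K_{X'}+L)\cdot L^3=-4-2h_1<0.$$

The bundle $L|_Y$ is big and globally generated. So intersections of two general members are irreducible curves that sweep out a dense subset of $Y$, and $K_Y$ is negative on them. By the criterion of Miyaoka and Mori \cite{MM}, $Y$ is uniruled. Hence $Z$ is uniruled, and Lemma~\ref{L:HC}(2) applies.
\end{proof}

\section{Further work and conclusions}\label{S:conclusion}

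We have determined the Hodge classes on a very general hypersurface in a torus for every support. We have proved them algebraic unless the support is exceptional. The Hodge conjecture for exceptional supports is not proved here in general, and such supports exist.

For example, take the quintic monomials in four variables that are invariant under $\Z/5$ acting with weights $1,2,3,4$, in the lattice that they generate. Their polytope has no interior lattice point, and $\mu\leq\frac45$. The hypersurface is birational to a Godeaux surface, so its Hodge classes are algebraic by the Lefschetz $(1,1)$ theorem. The join of two copies is an exceptional set of dimension seven. Supports that are affinely independent lead to quotients of Fermat varieties. Their Hodge classes fall under the recently announced theorem on CM abelian varieties \cite{OAI}, which we have not used.

It would be interesting to know whether every exceptional set that generates its lattice is built from three-dimensional ones, by operations such as joins and the Cayley trick. A first step would be to decide whether any such set in $\Z^5$ defines a fourfold that is not uniruled. If none does, the finite list in Section~\ref{S:dim4} can be removed.

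\end{document}
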